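\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}

\newcommand{\uu}{\mathfrak{u}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\UUU}{\mathcal{U}}
\newcommand{\XXX}{\mathcal{X}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Fn}{\mathrm{Fn}}
\newcommand{\GCH}{\mathrm{GCH}}
\DeclareMathOperator{\cf}{cf}

\title[Small ultrafilter numbers]{Small ultrafilter numbers by approximation from below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Raghavan and Shelah that
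$\uu(\kappa)<2^{\kappa}$ is consistent for $\kappa=2^{\aleph_0}$, relative to a
measurable cardinal, and for $\kappa=\aleph_{\omega+1}$, relative to a supercompact
cardinal. It rests on the observation that after any forcing of strong limit size
$\mu>\kappa$, all subsets of $\kappa$ are increasing unions of length $\cf(\mu)$ from a
single family of at most $\mu$ sets.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note simplifies the proof that the ultrafilter number can be small at the continuum
and at $\aleph_{\omega+1}$. We begin with the definition.

\begin{Def}
A filter on an infinite cardinal $\kappa$ is \emph{uniform} if all of its members have
size $\kappa$. An ultrafilter $\UUU$ is \emph{generated} by $\XXX\subseteq\UUU$ if every
member of $\UUU$ contains a member of $\XXX$. The \emph{ultrafilter number} $\uu(\kappa)$
is the least $\nu$ such that some uniform ultrafilter on $\kappa$ is generated by $\nu$
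sets.
\end{Def}

Kunen showed that $\uu(\omega)<2^{\aleph_0}$ is consistent, and asked about the analogous
inequality at $\aleph_1$. Raghavan and Shelah~\cite{RS}, building on work of Shelah and
Thomas~\cite{ST}, obtained $\uu(\kappa)<2^\kappa$ with $\kappa=2^{\aleph_0}$ regular from a
measurable cardinal, and with $\kappa=\aleph_{\omega+1}$ from a supercompact cardinal.
Both results come from a general theorem, according to which a suitably filtered forcing of
singular strong limit size $\mu$ forces $\uu(\kappa)\leq\mu$, provided that $\kappa$ carries
a uniform $\cf(\mu)$-indecomposable filter $\DDD$.

The simplest earlier proof known to us is that of Usuba~\cite[Theorem~3.1]{Usuba}, who
replaced the filtration by a chain condition and a bound on the size of the forcing. Like
the original proof, it puts names into a normal form. Given a name for $X\subseteq\kappa$,
one chooses for each $\alpha<\kappa$ a maximal antichain deciding whether $\alpha\in X$,
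builds a bounded name from the antichains indexed by a suitable $E\in\DDD$, and verifies
that the new name is forced to equal $X\cap E$.

We do without the normal form and its verification. For an arbitrary name, the part of $X$
that is forced by a small piece of the generic filter is automatically a subset of $X$.
These parts exhaust $X$, and altogether there are only $\mu$ sets of this kind. Neither
$\DDD$ nor a chain condition is involved so far. They are needed only afterwards, to bound
one ordinal-valued function and so put one of the parts into the ultrafilter. The whole
argument is Lemma~\ref{lem:approx} and Theorem~\ref{thm:general} below.

The models, and the idea of combining indecomposability with a singular strong limit
cardinal, are taken from \cite{RS} and \cite{ST}. Our hypotheses on the forcing are
Usuba's. Lemma~\ref{lem:approx} adapts the folklore proof that a large set of ordinals in a
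small forcing extension has a large subset in the ground model. The bounding step is the
usual argument that a chain condition preserves indecomposability, a fact used for instance
in~\cite{BMS}. As in \cite{RS} and \cite{Usuba}, the indecomposable ultrafilter on
$\aleph_{\omega+1}$ is supplied by a theorem of Ben-David and Magidor~\cite{BM}. Apart from
that theorem, only textbook facts are quoted.

\section{A general bound}\label{sec:general}

In this section we prove the bound $\uu(\kappa)\leq\mu$, which is applied in
Sections~\ref{sec:continuum} and~\ref{sec:aleph}. Throughout, $\cf(\mu)$ is computed in the
ground model $\V$, and increasing sequences of sets need not be strictly increasing. The
first lemma holds for every forcing of size at most $\mu$.

\begin{Lemma}\label{lem:approx}
Let $\mu$ be a strong limit cardinal, let $\kappa<\mu$, and let $G$ be generic for a
forcing $\PP$ with $|\PP|\leq\mu$. In $\V[G]$ there is a family $\SSS$ of at most $\mu$
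subsets of $\kappa$ such that every $X\subseteq\kappa$ is the union of an increasing
sequence $\langle X_i: i<\cf(\mu)\rangle$ of members of $\SSS$.
\end{Lemma}

\begin{proof}
In $\V$, write $\PP$ as an increasing union of sets $P_i$, $i<\cf(\mu)$, of size less than
$\mu$. Since $\mu$ is a strong limit, $\V$ contains at most $\mu$ relations $R$ such that
$R\subseteq P_i\times\kappa$ for some $i$. Let $\SSS$ consist of the images of $G$ under
these relations. If $\dot X$ is any name for $X\subseteq\kappa$, then
\[
 X_i=\{\alpha<\kappa: \text{some } p\in G\cap P_i \text{ forces } \check\alpha\in\dot X\}
\]
belongs to $\SSS$, being the image of $G$ under
$\{\langle p,\alpha\rangle\in P_i\times\kappa: p\Vdash\check\alpha\in\dot X\}\in\V$.
The sets $X_i$ increase, and their union is $X$ by the forcing theorem.
\end{proof}

To catch one of the sets $X_i$ in an ultrafilter we use the following notion, which goes
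back to Prikry~\cite{Prikry}.

\begin{Def}
Let $\chi$ be a regular cardinal. A filter $\DDD$ on $\kappa$ is
\emph{$\chi$-indecomposable} if every function $g:\kappa\to\chi$ is bounded below $\chi$ on
some member of $\DDD$.
\end{Def}

Since $\chi$ is regular, this agrees with the definition by partitions used in~\cite{RS}.

\begin{Theorem}\label{thm:general}
Let $\mu$ be a strong limit cardinal, let $\kappa$ be a cardinal with
$\cf(\mu)<\kappa<\mu$, and let $\DDD$ be a uniform $\cf(\mu)$-indecomposable filter on
$\kappa$. If $\PP$ is $\cf(\mu)$-c.c.\ and $|\PP|\leq\mu$, then $\PP$ forces that every
ultrafilter on $\kappa$ extending $\DDD$ is generated by at most $\mu$ sets, and that
$\uu(\kappa)\leq\mu$.
\end{Theorem}

\begin{proof}
In $\V[G]$, let $\UUU\supseteq\DDD$ be an ultrafilter and let $\SSS$ be as in
Lemma~\ref{lem:approx}. We show that $\UUU\cap\SSS$ generates $\UUU$. Let $X\in\UUU$, write
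$X$ as an increasing union of sets $X_i\in\SSS$, and choose $f:\kappa\to\cf(\mu)$ so that
$\alpha\in X_{f(\alpha)}$ for all $\alpha\in X$. Fix a name for $f$. By the chain
condition, fewer than $\cf(\mu)$ values can be forced for each $f(\alpha)$, and taking
their supremum gives a function $g:\kappa\to\cf(\mu)$ in $\V$ with $f\leq g$. By
indecomposability, $g$ is bounded by some $i<\cf(\mu)$ on some $E\in\DDD$. Then
\[
 X\cap E\subseteq X_i\subseteq X,
\]
so $X_i$ is a member of $\UUU\cap\SSS$ contained in $X$.

The chain condition also preserves the cardinals $\kappa$ and $\mu$. Hence the members of
$\DDD$ still have size $\kappa$, so $\DDD$ extends to a uniform ultrafilter in $\V[G]$, and
$\uu(\kappa)\leq\mu$.
\end{proof}

This includes the general theorem of Raghavan and Shelah~\cite[Theorem~7]{RS}. Their
hypotheses contain ours on $\kappa$, $\mu$ and $\DDD$. Their forcing is $\lambda^+$-c.c.\
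for some $\lambda<\cf(\mu)$, hence $\cf(\mu)$-c.c., and it is a union of $\mu$ suborders of
size less than $\mu$, hence of size at most $\mu$.

\section{The ultrafilter number at the continuum}\label{sec:continuum}

It remains to choose forcings that make $2^\kappa$ larger than $\mu$, and here we
follow~\cite{RS}. Let $\Fn(\nu,2,\chi)$ be the set of partial functions from $\nu$ to $2$
of size less than $\chi$, ordered by reverse inclusion. Its standard properties are as
follows; see \cite[Chapter~VII, \S6]{Kunen}.

\begin{Fact}\label{fact:cohen}
Let $\chi$ be regular with $2^{<\chi}=\chi$, and let $\nu$ be an infinite cardinal with
$\nu^\chi=\nu$. Then $\Fn(\nu,2,\chi)$ has size $\nu$, is $\chi$-closed and
$\chi^+$-c.c., preserves cofinalities, and forces $2^\chi=\nu$.
\end{Fact}

If $\kappa$ is measurable, the last hypothesis of the next theorem is automatic: $\kappa$
is inaccessible, and a $\kappa$-complete nonprincipal ultrafilter on $\kappa$ is uniform
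and $\chi$-indecomposable for all regular $\chi<\kappa$. The theorem therefore includes
\cite[Theorem~12]{RS}.

\begin{Theorem}\label{thm:continuum}
Let $\theta<\lambda<\cf(\mu)<\kappa<\mu$ be infinite cardinals such that $\theta$ is
regular, $2^{<\theta}=\theta$, $\lambda^{<\lambda}=\lambda$, and $\mu$ is a strong limit.
Assume that $\kappa^\theta=\kappa$ and that $\kappa$ carries a uniform
$\cf(\mu)$-indecomposable filter. Then some cofinality preserving forcing extension
satisfies
\[
 2^\theta=\kappa \qquad\text{and}\qquad \uu(\kappa)\leq\mu<\mu^\kappa=2^\kappa .
\]
\end{Theorem}

\begin{proof}
Let $\PP=\Fn(\mu,2,\lambda)$ and $\RR=\Fn(\kappa,2,\theta)$, both computed in $\V$. As
$\mu$ is a strong limit of cofinality greater than $\lambda$, we have $\mu^\lambda=\mu$, so
Fact~\ref{fact:cohen} applies to $\PP$. Being $\lambda$-closed, $\PP$ does not change
$\Fn(\kappa,2,\theta)$, $2^{<\theta}$ or $\kappa^\theta$, so Fact~\ref{fact:cohen} applies
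to $\RR$ in the extension by $\PP$. Thus $\PP\times\RR$ is a two-step iteration of
cofinality preserving $\lambda^+$-c.c.\ forcings. It therefore preserves cofinalities and
is $\lambda^+$-c.c. It has size $\mu$, and it forces $2^\theta=\kappa$ and
$2^\lambda\geq\mu$.

Since $\lambda^+\leq\cf(\mu)$, Theorem~\ref{thm:general} gives $\uu(\kappa)\leq\mu$ in the
extension. There, by K\"onig's theorem,
$\mu<\mu^\kappa\leq(2^\lambda)^\kappa=2^\kappa\leq\mu^\kappa$.
\end{proof}

\begin{Cor}
If there is a measurable cardinal, then in some forcing extension $2^{\aleph_0}$ is regular
and $\uu(2^{\aleph_0})<2^{2^{\aleph_0}}$.
\end{Cor}

\begin{proof}
Let $\kappa$ be measurable. In Theorem~\ref{thm:continuum}, take $\theta=\omega$, an
uncountable inaccessible $\lambda<\kappa$, and a strong limit $\mu>\kappa$ of cofinality
$\lambda^+$.
\end{proof}

\section{The ultrafilter number at $\aleph_{\omega+1}$}\label{sec:aleph}

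At $\aleph_{\omega+1}$ the required filter comes from the following result.

\begin{Theorem}[Ben-David and Magidor~\cite{BM}]\label{thm:BM}
If there is a supercompact cardinal, then some forcing extension satisfies $\GCH$ and has a
uniform ultrafilter on $\aleph_{\omega+1}$ that is $\aleph_n$-indecomposable whenever
$0<n<\omega$.
\end{Theorem}

\begin{Theorem}
If there is a supercompact cardinal, then some forcing extension satisfies
$\uu(\aleph_{\omega+1})\leq\aleph_{\omega_1}<2^{\aleph_{\omega+1}}$.
\end{Theorem}

\begin{proof}
Work in the model of Theorem~\ref{thm:BM}, and put $\kappa=\aleph_{\omega+1}$ and
$\mu=\aleph_{\omega_1}$. By $\GCH$, $\mu$ is a strong limit cardinal. The forcing
$\Fn(\mu,2,\omega)$ is c.c.c.\ and has size $\mu$. It therefore preserves cofinalities and,
by Theorem~\ref{thm:general}, forces $\uu(\kappa)\leq\mu$. It also adds $\mu$ reals, so in
the extension $2^\kappa=(2^{\aleph_0})^\kappa\geq\mu^{\cf(\mu)}>\mu$.
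\end{proof}

To have $2^{\aleph_0}=\aleph_{\omega+1}$ as well, a variant noted in \cite{RS}, apply
Theorem~\ref{thm:continuum} in the model of Theorem~\ref{thm:BM} with $\theta=\omega$,
$\lambda=\aleph_1$, $\kappa=\aleph_{\omega+1}$ and $\mu=\aleph_{\omega_2}$.

\section{Remarks and questions}\label{sec:remarks}

Usuba's version of Theorem~\ref{thm:general} assumes only that $\nu^\kappa<\mu$ for all
$\nu<\mu$, in place of $\mu$ being a strong limit. The applications do not need this, but
our proof gives it. In Lemma~\ref{lem:approx}, choose one witnessing pair
$\langle p,\alpha\rangle$ for each $\alpha\in X_i$. Under the chain condition, these pairs
lie in a ground model subset of the relation used there that has size at most $\kappa$, and
the image of $G$ under this subset is still $X_i$. So it suffices to count relations of
size at most $\kappa$.

Since Lemma~\ref{lem:approx} does not require antichains to be bounded in $\mu$, it also
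applies to Cohen forcing when $\cf(\mu)=\omega$. This has a consequence that needs no large
cardinals. Recall that the \emph{reaping number} $\rr(\kappa)$ is the least size of a
family $\XXX\subseteq[\kappa]^\kappa$ such that no $A\subseteq\kappa$ satisfies
$|B\cap A|=|B\setminus A|=\kappa$ for all $B\in\XXX$.

\begin{Cor}\label{cor:reaping}
Let $\kappa$ be regular and uncountable, and let $\mu>\kappa$ be a strong limit cardinal of
cofinality $\omega$. Then $\Fn(\mu,2,\omega)$ forces
$\rr(\kappa)\leq\mu<2^{\aleph_0}\leq2^\kappa$.
\end{Cor}

\begin{proof}
In the extension, let $\SSS$ be as in Lemma~\ref{lem:approx}. For any $A\subseteq\kappa$,
one of $A$ and $\kappa\setminus A$ has size $\kappa$. That set is a countable union of
members of $\SSS$, one of which must have size $\kappa$. Hence $\SSS\cap[\kappa]^\kappa$
witnesses $\rr(\kappa)\leq\mu$. Finally $2^{\aleph_0}\geq\mu$, and equality is excluded by
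K\"onig's theorem.
\end{proof}

In particular $\rr(\aleph_1)<2^{\aleph_1}$ is consistent. This is listed in \cite{RS} as an
open question of Kunen. The argument is short enough to have been noticed before, but we
know of no reference. Under $\GCH$ the least bound it gives for $\rr(\aleph_1)$ is
$\aleph_\omega$, which suggests the following.

\begin{Question}
Is $\rr(\aleph_1)=\aleph_2<2^{\aleph_1}$ consistent?
\end{Question}

For the ultrafilter number we have not lowered the large cardinal hypotheses. In view of
Corollary~\ref{cor:reaping}, we repeat a problem from \cite{RS} in the following form.

\begin{Question}
Can $\uu(\kappa)<2^\kappa$ be forced for some regular uncountable $\kappa$ without large
cardinals?
\end{Question}

\begin{thebibliography}{9}

\bibitem{BM}
S.~Ben-David and M.~Magidor, \emph{The weak $\square^*$ is really weaker than the full
$\square$}, J. Symbolic Logic \textbf{51} (1986), 1029--1033.

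\bibitem{BMS}
T.~Benhamou, J.~T. Moore, and L.~Serafin, \emph{Ultrafilters over successor cardinals and
the Tukey order}, arXiv:2507.22307.

\bibitem{Kunen}
K.~Kunen, \emph{Set theory: an introduction to independence proofs}, Studies in Logic and
the Foundations of Mathematics, vol.~102, North-Holland, Amsterdam, 1980.

\bibitem{Prikry}
K.~Prikry, \emph{On descendingly complete ultrafilters}, Cambridge Summer School in
Mathematical Logic, Lecture Notes in Math., vol.~337, Springer, Berlin, 1973, pp.~459--488.

\bibitem{RS}
D.~Raghavan and S.~Shelah, \emph{A small ultrafilter number at smaller cardinals}, Arch.
Math. Logic \textbf{59} (2020), 325--334. Theorem numbers refer to arXiv:1904.02379.

\bibitem{ST}
S.~Shelah and S.~Thomas, \emph{Subgroups of small index in infinite symmetric groups.~II},
J. Symbolic Logic \textbf{54} (1989), 95--99.

\bibitem{Usuba}
T.~Usuba, \emph{Monotonicity of the ultrafilter number function}, arXiv:2501.14988.

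\end{thebibliography}

\end{document}
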